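# An explicit isometry and strong quasidiagonality of solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltiță and Beltiță determined which simply connected solvable Lie groups of type I have strongly quasidiagonal C\*-algebras. We give a short proof of their theorem. The obstruction to quasidiagonality is always the same non-unitary isometry, $(\tanh t-\frac{d}{dt})(1-\frac{d}{dt})^{-1}$.

## 1. Introduction

A representation $\pi$ of a separable C\*-algebra is *quasidiagonal* if there are finite-rank projections $P_n\to1$ strongly with $\|[P_n,\pi(a)]\|\to0$ for every $a$. The algebra is *strongly quasidiagonal* if all its irreducible representations are quasidiagonal. A real Lie algebra $\mathfrak g$ is of *type R* if the eigenvalues of $\operatorname{ad}A$ lie in $i\mathbb R$ for every $A\in\mathfrak g$.

**Theorem** ([BB18, Theorem 1.1]). *Let $G$ be a connected, simply connected solvable Lie group of type I, with Lie algebra $\mathfrak g$. The following are equivalent.*

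- (i) *$C^*(G)$ is strongly quasidiagonal.*
- (ii) *$\mathfrak g$ is of type R.*
- (iii) *$\pi(C^*(G))=\mathcal K(\mathcal H_\pi)$ for every irreducible unitary representation $\pi$.*

*If $G$ is exponential, that is, if $\exp:\mathfrak g\to G$ is bijective, they are also equivalent to each of the following.*

- (iv) *$G$ is nilpotent.*
- (v) *The coadjoint orbits of $G$ are closed.*

### Previous work

The equivalence (ii)⇔(iii) is due to Auslander and Moore [AM, Chapter V]. The contribution of [BB18] is that (i) implies these conditions; the other implications are quoted there.

That proof starts from the Auslander–Moore list $S_2,S_3^\sigma,S_4$ of minimal groups not of type R. It treats $S_2$ and $S_3^\sigma$ using attractor–repeller theory, Pimsner's theorem on crossed products by flows, and a Brown–Dadarlat theorem on extensions. For $S_4$ it also needs an embedding result for crossed products of fixed-point algebras.

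Later, [BB21] extended (i)⇔(ii) to groups not of type I. There (iii) is replaced by maximality of all primitive ideals, a condition characterized in [Pu, MR]. I know of no earlier proof of (i)⇒(ii) simpler than that of [BB18].

### What is new

The new contribution is a direct proof of (i)⇒(ii), in the following stronger form.

**Proposition.** *Let $G$ be a connected solvable Lie group whose Lie algebra is not of type R. Then $G$ has an irreducible unitary representation $\pi$ such that $1+\pi(C^*(G))$ contains a non-unitary isometry.*

Neither type I nor simple connectedness is assumed. The proof, in Section 2, uses Lie's theorem, the Fourier transform and one integration by parts. It needs no list of groups, dynamics, crossed products, extension theory or index theory.

Section 2 replaces the whole argument for the Theorem in [BB18]. We also prove the implications that are only quoted there. Section 3 treats the elementary ones. Section 4 derives (ii)⇒(iii) from standard facts, so that no result of [AM] or [BB18] is used.

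### Sources of the ideas

Operators of nonzero index and isometries of Wiener–Hopf type occur in work of Zep [Ze], Rosenberg [Ro], Green [Gr] and Rieffel [Ri] on $ax+b$ groups and related crossed products. Sudo [Su] discusses the Fredholm index in connection with type R. Lemma 1 is a standard obstruction going back to Halmos [Ha]. The identity behind Lemma 2 is the classical Darboux factorization of $1-d^2/dt^2$. Lemma 3 is a substitute for the Auslander–Moore list. Restricting to the commutator subgroup and twisting by characters, as in Section 4, is a familiar method; compare [Pu] and [BB21, Section 3].

## 2. Strong quasidiagonality implies type R

**Lemma 1.** *If $\pi$ is a quasidiagonal representation of $\mathcal A$, then every isometry $W\in1+\pi(\mathcal A)$ is unitary.*

*Proof.* Put $W_n=P_nWP_n$. On the finite-dimensional range of $P_n$, the operators $W_nW_n^*$ and $W_n^*W_n$ are unitarily equivalent. Hence
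$$\|W_nW_n^*-P_n\|=\|W_n^*W_n-P_n\|=\|P_nW^*[P_n,W]P_n\|\to0 .$$
Taking strong limits gives $WW^*=1$. ∎

So (i)⇒(ii) follows from the Proposition, which we now prove.

**Lemma 2.** *On $L^2(\mathbb R)$, let $R\xi(t)=\int_0^\infty e^{-s}\xi(t+s)\,ds$. Then*
$$S=1-(1-\tanh t)R$$
*is a non-unitary isometry.*

*Proof.* Let $u$ be a Schwartz function. Then $R(u-u')=u$, so
$$S(u-u')=u\tanh t-u' .$$
The functions $u-u'$ are dense in $L^2(\mathbb R)$, as the Fourier transform shows. Both $w=1$ and $w=\tanh t$ satisfy $w^2+w'=1$. For either choice, integration by parts gives
$$\|wu-u'\|^2=\|u'\|^2+\int(w^2+w')|u|^2\,dt=\|u'\|^2+\|u\|^2 .$$
Thus $S$ is an isometry. Its range is orthogonal to $\operatorname{sech}t$, because
$$\int(u\tanh t-u')\operatorname{sech}t\,dt=-\int(u\operatorname{sech}t)'\,dt=0. \qquad ∎$$

For $F=\mathbb R$ or $\mathbb C$, the affine group $F\rtimes F^\times$ has product $(v,a)(v',a')=(v+av',aa')$.

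**Lemma 3.** *A group $G$ as in the Proposition has a quotient $F\rtimes L$, where $F=\mathbb R$ or $\mathbb C$ and*
$$L=e^{\mathbb R\mu}K\subset F^\times,\qquad \operatorname{Re}\mu=1,\qquad K=\{1\}\text{ or }\mathbb T .$$

*Proof.* Let $\mathfrak q$ be a quotient of $\mathfrak g$ of least dimension that is not of type R. Let $V$ be a minimal nonzero ideal of $\mathfrak q$. By solvability, $V$ is abelian.

Lie's theorem, applied to $\operatorname{Hom}_{\mathbb R}(V,\mathbb C)$, gives real-linear maps $b:V\to\mathbb C$ and $\lambda:\mathfrak q\to\mathbb C$ with $b\neq0$ and $b([X,v])=\lambda(X)b(v)$. The kernel of $b$ is an ideal, so it is zero. A scalar multiple of $b$ therefore identifies $V$ with $F=\mathbb R$ or $\mathbb C$ in such a way that
$$[X,v]=\lambda(X)v\qquad(X\in\mathfrak q,\ v\in V).$$
The map $\lambda$ takes values in $F$ and vanishes on $V+[\mathfrak q,\mathfrak q]$.

Since $\mathfrak q/V$ is of type R and $\mathfrak q$ is not, we can choose $A\in\mathfrak q$ such that $\mu=\lambda(A)$ has real part $1$. Let $\mathfrak h$ consist of the real vectors in the sum of the generalized eigenspaces of $\operatorname{ad}A$ with eigenvalues in $i\mathbb R$. It is a subalgebra, because eigenvalues add under the bracket. All eigenvalues of $\operatorname{ad}A$ on $\mathfrak q/V$ lie in $i\mathbb R$ and none of those on $V$ do, so $\mathfrak q=V\oplus\mathfrak h$. Consequently
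$$v+X\longmapsto\begin{pmatrix}\lambda(X)&v\\0&0\end{pmatrix}\qquad(v\in V,\ X\in\mathfrak h)$$
is a homomorphism from $\mathfrak q$ to the Lie algebra of $F\rtimes F^\times$.

Composing with $\mathfrak g\to\mathfrak q$ and integrating, we map the universal cover of $G$ onto $F\rtimes L$, where $L=e^{\lambda(\mathfrak q)}$. This $L$ has the stated form, since $\lambda(\mathfrak q)$ is $\mathbb R\mu$ or $\mathbb C$. Finally, $F\rtimes L$ has trivial centre, so the homomorphism descends to $G$. ∎

**Proof of the Proposition.** A quotient map $G\to Q$ induces a surjection $C^*(G)\to C^*(Q)$. By Lemma 3 we may therefore assume that $G=F\rtimes L$. Define a unitary representation on $L^2(L)$ by
$$\pi(v,a)\xi(x)=e^{i\operatorname{Re}(xv)}\xi(xa).$$
Write $M_\varphi$ for multiplication by $\varphi$. For $f\in L^1(F)$ and $h\in L^1(L)$, put
$$\hat f(x)=\int_F f(v)e^{i\operatorname{Re}(xv)}dv,\qquad C_h\xi(x)=\int_Lh(a)\xi(xa)\,da .$$

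The functions $\hat f$ are dense in $C_0(F)$. So the operators $M_{\hat f}=\int f(v)\pi(v,1)\,dv$ generate the maximal abelian algebra $L^\infty(L)$. An operator commuting with $\pi$ is thus multiplication by a translation-invariant function, and $\pi$ is irreducible.

The finite measure $f(v)h(a)\,dv\,da$ is absolutely continuous with respect to Haar measure on $G$. Hence
$$M_{\hat f}\,C_h=\iint f(v)h(a)\,\pi(v,a)\,dv\,da\in\pi(C^*(G)).$$
By density, $M_\varphi C_h\in\pi(C^*(G))$ for every $\varphi\in C_0(F)$.

The coordinates $x=e^{t\mu}k$ identify $L$ with $\mathbb R\times K$, and $|x|=e^t$. Thus $L^2(L)=L^2(\mathbb R)\otimes L^2(K)$, where $K$ has total mass $1$. Let $E$ be the projection of $L^2(K)$ onto the constants. Choose
$$\varphi(x)=\frac2{1+|x|^2},\qquad h(e^{s\mu}k)=e^{-s}\,\mathbf 1_{s>0}.$$
Then $\varphi=1-\tanh t$ on $L$, and $C_h=R\otimes E$. Therefore
$$1-M_\varphi C_h=S\otimes E+1\otimes(1-E),$$
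which is a non-unitary isometry by Lemma 2. ∎

## 3. The elementary implications

**(iii)⇒(i).** The space $\mathcal H_\pi$ is separable, so there are finite-rank projections $P_n\to1$ strongly. For every compact operator $T$, both $P_nT$ and $TP_n$ converge to $T$ in norm.

**(ii)⇒(iv), for exponential $G$.** By Engel's theorem it suffices to show that no $\operatorname{ad}A$ has a nonzero eigenvalue. Suppose one does. By (ii), we can rescale $A$ so that this eigenvalue is $2\pi i$. The real part $Y$ of an eigenvector then satisfies $e^{\operatorname{ad}A}Y=Y$ and $[A,Y]\ne0$. So $\exp A$ commutes with $\exp tY$, that is,
$$\exp(\operatorname{Ad}(\exp tY)A)=\exp A\qquad(t\in\mathbb R).$$
Injectivity of $\exp$ forces $[Y,A]=0$, a contradiction.

**(iv)⇒(v).** The coadjoint action is unipotent, and the orbits of a connected unipotent linear group are closed [CG, Section 3.1].

**(v)⇒(ii).** If (ii) fails, some $\operatorname{ad}^*A$ has an eigenvalue with negative real part. Let $\ell\neq0$ be the real or imaginary part of an eigenvector. Then $\operatorname{Ad}^*(\exp tA)\ell\to0$ as $t\to+\infty$, so the orbit of $\ell$ is not closed.

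## 4. The Auslander–Moore implication (ii)⇒(iii)

This is the only step that uses type I. The idea is to place a given representation in a quotient of $C^*(G)$ that has no nontrivial ideal invariant under all automorphisms.

Write $\prec$ for weak containment. We use four standard facts.

**(a) Type I algebras** [Di, 4.2.6, 4.3.1, 9.1]. Let $B$ be a nonzero quotient of a separable type I C\*-algebra. The elements of $B$ that are compact in every irreducible representation form a nonzero closed ideal.

**(b) Weak containment** [Fe; BHV, Appendices E and F]. Restriction to a closed subgroup and induction from it preserve weak containment. If $N$ is closed and normal and $G/N$ is abelian, then $\operatorname{Ind}_N^G(\sigma|_N)\cong\sigma\otimes L^2(G/N)$ is weakly equivalent to $\{\chi\otimes\sigma:\chi\in\widehat{G/N}\}$.

**(c) The orbit method for nilpotent groups** [Ki, Br]. For a connected, simply connected nilpotent Lie group $N$, Kirillov's map $\ell\mapsto\rho_\ell$ induces an $\operatorname{Aut}(N)$-equivariant homeomorphism $\mathfrak n^*/N\to\widehat N$.

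**(d) Solvable algebraic groups** [Bo, 10.6, 18.2]. The real points of a Zariski-connected solvable linear algebraic group over $\mathbb R$ form a semidirect product $T\ltimes U$. Here $T$ is closed and diagonalizable over $\mathbb C$, and $U$ is connected and unipotent.

Assume (ii) and fix $\pi\in\widehat G$. The subgroup $N=[G,G]$ is closed, connected, simply connected and nilpotent. For $\sigma\in\widehat G$ put
$$X(\sigma)=\{\ell\in\mathfrak n^*:\rho_\ell\prec\sigma|_N\}.$$
This set is nonempty, closed and $G$-invariant, and $\sigma|_N$ is weakly equivalent to $\{\rho_\ell:\ell\in X(\sigma)\}$.

**Step 1: a group with closed orbits.** Let $M\subset\operatorname{Aut}(\mathfrak g)=\operatorname{Aut}(G)$ be the real Zariski closure of $\operatorname{Ad}G$. By Lie's theorem and (ii), in a suitable basis of $\mathfrak g_{\mathbb C}$ the elements of $\operatorname{Ad}G$ are triangular with diagonal entries of modulus $1$. These are real polynomial conditions, so they hold on $M$.

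In the decomposition $M=T\ltimes U$ of (d), the group $T$ is therefore compact. Since unipotent orbits are closed, every orbit $M\ell=T(U\ell)$ in $\mathfrak n^*$ is closed.

**Step 2: $X(\pi)$ lies in one $M$-orbit.** By (c), a $G$-invariant open set $O\subset\mathfrak n^*$ corresponds to a $G$-invariant ideal $J_O$ of $C^*(N)$. The set $O$ meets $X(\pi)$ exactly when $\pi(J_O)\ne0$. In that case $\pi(J_O)\mathcal H_\pi$ spans a dense subspace, by irreducibility.

So if two such sets $O,O'$ meet $X(\pi)$, then $\pi(J_OJ_{O'})\neq0$, and $O\cap O'$ meets $X(\pi)$. Thus every nonempty invariant relatively open subset of $X(\pi)$ is dense in it. By Baire's theorem, $X(\pi)=\overline{G\ell}$ for some $\ell$. Hence $X(\pi)$ lies in the closed orbit $\Omega=M\ell$.

**Step 3: conclusion.** The set
$$Y=\{\sigma\in\widehat G:X(\sigma)\subset\Omega\}$$
contains $\pi$ and is closed, by (b) and (c). So $Y=\widehat B$ for a nonzero quotient $B$ of $C^*(G)$. Let $\Lambda$ be the group of automorphisms of $C^*(G)$ generated by $M$ and by multiplication by characters of $G/N$. It preserves $Y$, so it acts on $B$.

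Let $\sigma,\tau\in Y$. Since $X(\tau)\subset\Omega=M\cdot X(\sigma)$, we have $\tau|_N\prec\{(\sigma\circ m)|_N:m\in M\}$. Inducing to $G$ and applying (b) gives
$$\tau\prec\operatorname{Ind}_N^G(\tau|_N)\prec\{\chi\otimes(\sigma\circ m):\chi\in\widehat{G/N},\ m\in M\}.$$
Thus every $\Lambda$-orbit in $Y$ is dense. Equivalently, the only $\Lambda$-invariant closed ideals of $B$ are $0$ and $B$.

The ideal in (a) is nonzero and invariant under all automorphisms, so it equals $B$. Hence $\pi(C^*(G))$ consists of compact operators. Being irreducible, it equals $\mathcal K(\mathcal H_\pi)$. This proves (iii).

We have proved (i)⇒(ii)⇒(iii)⇒(i) and, for exponential groups, (ii)⇒(iv)⇒(v)⇒(ii). The Theorem follows. ∎
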